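\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sep}{\mathrm{sep}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}

\begin{document}

\title{Triple Massey products and a quadratic cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field with a root of unity of order $m$. We give a short proof that every non-empty triple Massey product of classes in $H^1(G_F,\dbZ/m)$ contains $0$. For $m$ prime this is the theorem of Matzri, Efrat--Matzri and Min\'a\v c--T\^an. The proof rests on one identity between $2$-cocycles, and has no case distinctions.
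\end{abstract}

\maketitle

Few properties are known to distinguish the absolute Galois groups $G_F=\Gal(F_\sep/F)$ of fields from other profinite groups. One of them concerns the triple Massey product, which attaches to three characters $\chi_1,\chi_2,\chi_3\in H^1(G_F,\dbZ/m)$ a subset $\langle\chi_1,\chi_2,\chi_3\rangle$ of $H^2(G_F,\dbZ/m)$. This subset is called \textsl{essential} when it is non-empty and misses $0$. General profinite groups can have essential triple products \cite[Ex.\ 7.2]{MT17}, but for $m=p$ prime, absolute Galois groups cannot.

For $p=2$ this was discovered by Hopkins and Wickelgren \cite{HW15} over global fields, and extended to all fields by Min\'a\v c and T\^an \cite{MT17}. Matzri \cite{Mat14} proved it, by means of abelian crossed products, for every $p$ and every field with a root of unity of order $p$. According to a recent preprint \cite{MTT26}, the analogous statement for fourfold products fails for every odd $p$. The later proofs for triple products are of two kinds:
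\begin{enumerate}
\item[1)]
\textsl{Proofs for all primes.} Efrat and Matzri \cite{EM17} and Min\'a\v c and T\^an \cite{MT16} reduce to suitably independent characters, and write $\chi_2$ as a norm from two cyclic extensions. They then build a defining system from a Heisenberg extension, and control its value by Hilbert's Theorem 90 inside a bicyclic extension. The assumption on roots of unity is removed in \cite{MT16}. Merkurjev and Scavia give further treatments, in terms of Hilbert 90 modules \cite{MS23} and of Galois algebras for the Heisenberg group \cite[\S\S1.5--1.6]{MS24}.
\item[2)]
\textsl{Proofs for odd primes.} These are due to Matzri \cite{Mat18}, who allows a middle entry of any degree, and to Lam, Liu, Sharifi, Wake and Wang \cite[Th.\ C]{LLSWW23}, who use generalized Bockstein maps. To obtain the whole theorem from them, one needs a separate proof for $p=2$.
\end{enumerate}

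In this note one direct computation settles all primes together, and composite moduli as well:

\begin{mainthm}
Let $m\geq2$, and suppose that the field $F$ has a root of unity of order $m$. For all $\chi_1,\chi_2,\chi_3\in H^1(G_F,\dbZ/m)$, the Massey product $\langle\chi_1,\chi_2,\chi_3\rangle$ is either empty or contains $0$.
\end{mainthm}

The case where $m$ is prime is the Main Theorem of \cite{EM17}. Composite $m$ were treated by Efrat \cite{Efr20}, for $\dbZ/m$-linearly independent $\chi_1,\chi_3$.

The idea is as follows. The character $\chi_2$ is twice a cocycle $\eta$ with values in $F_\sep^\times$, written additively. Whenever $\partial\varphi=\chi_2\cup\chi$, the formula
\[
(\sigma,\tau)\mapsto\chi(\tau)\varphi(\sigma)-\chi(\tau)^2\eta(\sigma)
\]
defines a $2$-cocycle, which visibly vanishes on $\Ker(\chi)$. It is quadratic in $(\chi,\varphi)$, and its polarization is, up to sign, the Massey product (Proposition \ref{polarization}). In the Brauer group, each element of $\langle\chi_1,\chi_2,\chi_3\rangle$ is therefore a sum of three cyclic algebras, belonging to the characters $\chi_1$, $\chi_3$ and $\chi_1+\chi_3$. Such a sum lies in the indeterminacy of the product. No norm equation is solved, no Heisenberg or bicyclic extension is constructed, and linear relations among the characters play no role. From Galois theory we need only the textbook facts in \S\ref{preliminaries}.

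For odd $p$ we do not claim the idea of polarizing as new. The same three characters govern the diagram chase in \cite{LLSWW23}, and, as we recall it, the argument of \cite{Mat18} combines the symmetry of the Massey product in its outer entries with a division by $2$. Our contribution is to halve the \textsl{middle character} instead, which is possible in $F_\sep^\times$ for every $m$, and so to reduce the whole theorem to an explicit identity. The cocycle above is modelled on the quadratic refinements of cup products that arise from theta groups; see Zarhin \cite{Zar74} and Poonen and Rains \cite{PR11}.

\section{Triple Massey products}
\label{Massey products}
Fix $m\geq2$ and a profinite group $G$. For a discrete $G$-module $A$, the groups of continuous inhomogeneous cochains and cocycles are denoted by $C^r(G,A)$ and $Z^r(G,A)$. In degrees $1$ and $2$ the differential is
\begin{align*}
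(\partial f)(\sigma,\tau)&=\sigma f(\tau)-f(\sigma\tau)+f(\sigma),\\
(\partial c)(\sigma,\tau,\rho)&=\sigma c(\tau,\rho)-c(\sigma\tau,\rho)+c(\sigma,\tau\rho)-c(\sigma,\tau).
\end{align*}
We omit $A$ from the notation when it is $\dbZ/m$ with the trivial action. Thus $H^1(G)=Z^1(G)=\Hom(G,\dbZ/m)$. Two cochains $f,g\in C^1(G)$ have a pointwise product $fg\in C^1(G)$, and a cup product $f\cup g\in C^2(G)$, given by $(f\cup g)(\sigma,\tau)=f(\sigma)g(\tau)$. For $\chi,\chi'\in H^1(G)$, expanding $\chi(\sigma\tau)\chi'(\sigma\tau)$ shows that
\begin{equation}
\label{anticommutativity}
\partial(\chi\chi')=-\chi\cup\chi'-\chi'\cup\chi.
\end{equation}
In particular, $\chi\cup\chi'=-\chi'\cup\chi$ in $H^2(G)$.

A \textbf{defining system} on $\chi_1,\chi_2,\chi_3\in H^1(G)$ is a pair $\varphi_{12},\varphi_{23}\in C^1(G)$ with
\[
\partial\varphi_{12}=\chi_1\cup\chi_2,\qquad \partial\varphi_{23}=\chi_2\cup\chi_3.
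\]
Its \textbf{value} is the class in $H^2(G)$ of the $2$-cocycle $\chi_1\cup\varphi_{23}+\varphi_{12}\cup\chi_3$. The \textbf{Massey product} $\langle\chi_1,\chi_2,\chi_3\rangle$ is the set of values of all defining systems.

\section{Preliminaries from Galois cohomology}
\label{preliminaries}
Let $A$ be a discrete $G$-module, written additively, which contains the trivial module $\dbZ/m$. Let $\iota\colon H^2(G)\to H^2(G,A)$ be the induced map. We will use three conditions:
\begin{enumerate}
\item[(i)]
$\iota$ is injective;
\item[(ii)]
for every $\chi\in H^1(G)$, each class in $H^2(G,A)$ which restricts to $0$ on $\Ker(\chi)$ has the form $\iota(\chi\cup\lambda)$ with $\lambda\in H^1(G)$;
\item[(iii)]
for every $\chi\in H^1(G)$ there is $\eta\in Z^1(G,A)$ with $2\eta=\chi$ and $m^2\eta=0$.
\end{enumerate}
For fields, (i) says that $H^2(G_F)$ embeds in $\Br(F)$, and (ii) says that a Brauer class split by a cyclic extension is the class of a cyclic algebra. Both facts are classical \cite[Ch.\ XIV, \S\S1--2]{Ser79}, and their proofs are recalled only for completeness.

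\begin{prop}
\label{fields}
Suppose that the field $F$ has a root of unity of order $m$, and use it to identify $\mu_m$ with $\dbZ/m$. Then $G=G_F$ and $A=F_\sep^\times$ satisfy {\rm(i)--(iii)}.
\end{prop}
\begin{proof}
The characteristic of $F$ does not divide $m$, so the Kummer sequence $0\to\dbZ/m\to A\xrightarrow{m}A\to0$ is exact. By Hilbert's Theorem 90, $H^1(N,A)=0$ for every open subgroup $N$ of $G$.

\medskip

(i) \quad
The kernel of $\iota$ is a quotient of $H^1(G,A)=0$.

\medskip

(ii) \quad
Let $N=\Ker(\chi)$. Since $H^1(N,A)=0$, the given class is inflated from $H^2(G/N,A^N)$ \cite[Prop.\ 1.6.7]{NSW08}. Lift $\chi$ to a function $\tilde\chi\colon G/N\to\dbZ$. The group $G/N$ is cyclic, and the class of $e=\frac1m\partial\tilde\chi$ generates $H^2(G/N,\dbZ)$. By the periodicity of the cohomology of cyclic groups \cite[Prop.\ 1.7.1]{NSW08}, our class is represented by $(\sigma,\tau)\mapsto e(\sigma,\tau)a$ for some $a\in A^G$. Write $a=mu$ with $u\in A$. Then $\lambda(\sigma)=\sigma u-u$ defines an element of $H^1(G)$, and the coboundary of $\sigma\mapsto\tilde\chi(\sigma)\,\sigma u$ is $(\sigma,\tau)\mapsto e(\sigma,\tau)a-\chi(\sigma)\lambda(\tau)$. So the class is $\iota(\chi\cup\lambda)$.

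\medskip

(iii) \quad
As $H^1(G,A)=0$ and $A=mA$, there is $v\in A$ with $\chi=\partial(mv)$. Take $\eta=\frac{m(m+1)}2\,\partial v$. Then $2\eta=(m+1)\chi=\chi$. Also $m^2\partial v=m\chi=0$, so $m^2\eta=0$.
\end{proof}

\section{A quadratic cocycle}
\label{quadratic cocycle}
Let $G$ and $A$ be as at the beginning of \S\ref{preliminaries}. In this section we fix $\chi_2\in H^1(G)$ and $\eta\in Z^1(G,A)$ such that
\[
2\eta=\chi_2,\qquad m^2\eta=0.
\]
For $t\in\dbZ$ we have $(t+m)^2\eta-t^2\eta=tm\chi_2+m^2\eta=0$. Hence $t^2\eta$ makes sense for $t\in\dbZ/m$, and
\begin{equation}
\label{square}
(s+t)^2\eta-s^2\eta-t^2\eta=st\chi_2\qquad\text{for all }s,t\in\dbZ/m.
\end{equation}

Let $P$ be the additive group of all pairs $(\chi,\varphi)\in H^1(G)\times C^1(G)$ such that $\partial\varphi=\chi_2\cup\chi$. For $x=(\chi,\varphi)\in P$ we define $q_x\in C^2(G,A)$ by
\[
q_x(\sigma,\tau)=\chi(\tau)\varphi(\sigma)-\chi(\tau)^2\eta(\sigma).
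\]

\begin{lem}
\label{cocycle}
The cochain $q_x$ is a $2$-cocycle, and it is zero on $\Ker(\chi)$.
\end{lem}
\begin{proof}
The second assertion is clear. For the first, put $f_t=t\varphi-t^2\eta$ for $t\in\dbZ/m$, so that $q_x(\sigma,\tau)=f_{\chi(\tau)}(\sigma)$. As $\eta$ is a cocycle, $\partial f_t=t\,\chi_2\cup\chi$. Given $\sigma,\tau,\rho\in G$, let $s=\chi(\tau)$ and $t=\chi(\rho)$. Using (\ref{square}) we get
\begin{align*}
(\partial q_x)(\sigma,\tau,\rho)
&=\sigma f_t(\tau)-f_t(\sigma\tau)+f_{s+t}(\sigma)-f_s(\sigma)\\
&=(\partial f_t)(\sigma,\tau)+(f_{s+t}-f_s-f_t)(\sigma)\\
&=st\chi_2(\sigma)-st\chi_2(\sigma)=0.\qedhere
\end{align*}
\end{proof}

\begin{prop}
\label{polarization}
Let $\varphi_{12},\varphi_{23}$ be a defining system on $\chi_1,\chi_2,\chi_3$. Then the pairs $x=(\chi_1,-\varphi_{12}-\chi_1\chi_2)$ and $y=(\chi_3,\varphi_{23})$ lie in $P$, and in $C^2(G,A)$ one has
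\[
\chi_1\cup\varphi_{23}+\varphi_{12}\cup\chi_3=q_x+q_y-q_{x+y}-\partial(\chi_1\varphi_{23}).
\]
\end{prop}
\begin{proof}
We have $y\in P$ by definition, and $x\in P$ by (\ref{anticommutativity}). The formula for $q$ and (\ref{square}) give
\[
q_x+q_y-q_{x+y}=(\varphi_{12}+\chi_1\chi_2)\cup\chi_3-\varphi_{23}\cup\chi_1+\chi_2\cup(\chi_1\chi_3).
\]
Next, multiplying out
\[
(\chi_1\varphi_{23})(\sigma\tau)=\bigl(\chi_1(\sigma)+\chi_1(\tau)\bigr)\bigl(\varphi_{23}(\sigma)+\varphi_{23}(\tau)-\chi_2(\sigma)\chi_3(\tau)\bigr)
\]
we find that
\[
\partial(\chi_1\varphi_{23})=-\chi_1\cup\varphi_{23}+(\chi_1\chi_2)\cup\chi_3-\varphi_{23}\cup\chi_1+\chi_2\cup(\chi_1\chi_3).
\]
Now subtract the last equality from the first.
\end{proof}

\section{Vanishing of Massey products}

\begin{thm}
\label{general theorem}
Suppose that $G$ and $A$ satisfy {\rm(i)--(iii)}, and let $\chi_1,\chi_2,\chi_3\in H^1(G)$. If $\langle\chi_1,\chi_2,\chi_3\rangle$ is non-empty, then it contains $0$.
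\end{thm}
\begin{proof}
Let $\varphi_{12},\varphi_{23}$ be a defining system, with value $\alpha$. Choose $\eta$ for $\chi_2$ as in (iii), and let $x,y$ be as in Proposition \ref{polarization}. By Lemma \ref{cocycle} and (ii), there are $\lambda_1,\lambda_3,\lambda\in H^1(G)$ with
\[
[q_x]=\iota(\chi_1\cup\lambda_1),\quad [q_y]=\iota(\chi_3\cup\lambda_3),\quad [q_{x+y}]=\iota\bigl((\chi_1+\chi_3)\cup\lambda\bigr).
\]
By Proposition \ref{polarization}, $\iota(\alpha)=[q_x]+[q_y]-[q_{x+y}]$. From (i) and (\ref{anticommutativity}) it follows that
\[
\alpha=\chi_1\cup(\lambda_1-\lambda)+(\lambda-\lambda_3)\cup\chi_3.
\]
Therefore $\varphi_{12}-(\lambda-\lambda_3)$, $\varphi_{23}-(\lambda_1-\lambda)$ is a defining system with value $0$.
\end{proof}

In view of Proposition \ref{fields}, this proves the Main Theorem.

\begin{rem}
When $m$ is odd, $A=\dbZ/m$ satisfies (i) and (iii) for every $G$. Theorem \ref{general theorem} then requires only that
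\[
H^1(G)\xrightarrow{\ \chi\cup\ }H^2(G)\longrightarrow H^2(\Ker(\chi))
\]
be exact for all $\chi\in H^1(G)$. So for odd $p$ it also covers the abstract $p$-Kummer formations of \cite[\S5]{EM17}, using just a part of their first axiom. For $m=2$ this sequence is exact for every profinite group \cite[Remark 4.6]{MS23}, so some further hypothesis is unavoidable. Ours differs from the axioms of an abstract $2$-Kummer formation, about which we make no claim. For fields it is supplied by $\eta$, which is then a Kummer cocycle with values in $\mu_4$.
\end{rem}

\end{document}
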